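\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{Quasiisometric harmonic maps\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benoist and Hulin that every
quasiisometric map between rank one symmetric spaces lies at bounded distance
from exactly one harmonic map. Existence follows from a single differential
inequality for an averaged squared distance.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Three definitions are needed for the statement.

By a {\it rank one symmetric space} we mean a Riemannian symmetric space of
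negative sectional curvature, that is, a real, complex or quaternionic
hyperbolic space of real dimension at least $2$, or the Cayley hyperbolic plane.

Given $c\geq 1$, a map $f:X\to Y$ between metric spaces is
{\it $c$-quasiisometric} when
\begin{equation}\label{eqqi}
c^{-1}d(x,z)-c\;\leq\; d(f(x),f(z))\;\leq\; c\,d(x,z)+c
\qquad (x,z\in X),
\end{equation}
and {\it quasiisometric} when this holds for some $c$. Such a map need not be
continuous, and its image need not be coarsely dense.

A smooth map $h$ between Riemannian manifolds is {\it harmonic} when
${\rm tr}\,D^2h=0$.

We give a new proof of the following theorem of Benoist and Hulin
\cite[Theorem 1.1]{BH1}.

\begin{Thm}\label{thmain}
Let $X$ and $Y$ be rank one symmetric spaces and let $f:X\to Y$ be
quasiisometric. There is one and only one harmonic map $h:X\to Y$ such that
$\sup_{x\in X}d(h(x),f(x))<\infty$.
\end{Thm}

\subsection{Previous results}

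The case $X=Y=\mathbb H^2_{\R}$ was conjectured by Schoen \cite{Schoen}, and the
general case $X=Y$ by Li and Wang \cite{LW}, who also proved the uniqueness
statement. Existence for $X=Y=\mathbb H^p_{\R}$ was obtained by Markovic
\cite{M3,M2} for $p=3$ and $p=2$, and by Lemm and Markovic \cite{LM} for all
$p\geq3$. After \cite{BH1}, the theorem was extended to pinched Hadamard
manifolds in \cite{BH2}, and its existence part to proper Gromov hyperbolic
CAT(0) targets by Sidler and Wenger \cite{SW}.

The work closest to ours is that of Riestenberg and Smillie \cite{RS}. They call
a coarse Lipschitz map $f$ {\it stable} when averaging at some fixed scale
increases each function $d(y,f(\cdot))$ by a definite amount. They show, in a
setting much more general than ours, that a stable map is at bounded distance
from a harmonic map, and they deduce a simplified proof of Theorem~\ref{thmain}.
Martin and Yao \cite{MY} have since used their interior comparison to reprove
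the Schoen conjecture with explicit constants.

\subsection{Strategy}

As in \cite{BH1}, we solve the Dirichlet problem on larger and larger balls, and
the point is to bound the distance from $f$ to the solutions, independently of
the radius.

Instead of the function $d(h,f)$, we study
$$
U(x)=\int_X G(x,z)\,d\big(h(x),f(z)\big)^2\rmd z ,
$$
where $G(x,\cdot)$ is a smooth radial probability density with compact support.
The square root of $U$ differs from $d(h,f)$ by a bounded amount. Note that $h$
is evaluated at $x$ and $f$ at $z$, so that $f$ is never differentiated. When
$h$ is harmonic, the Leibniz rule splits $\Delta U$ into three terms.

When both derivatives fall on $h$, we get at least $2\|Dh\|^2$, by convexity of
the squared distance.

When one derivative falls on $h$ and one on $G$, we get $O(\|Dh\|)$, however far
$h$ is from $f$. This term is absorbed by the previous one.

When both derivatives fall on $G$, we get at least $2\eps\,d(h,f)-O(1)$ for some
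$\eps>0$, provided $G$ is chosen as a smoothed Green kernel of a large ball.
This is because the mean of $d(y,f(\cdot))$ on a large sphere exceeds its value
at the center.

Hence $\Delta U\geq 2\eps\,d(h,f)-C$, and it only remains to look at a point
where $U$ is maximal.

\medskip
Let us say what is borrowed and how the proof differs from earlier ones. The
property of spherical means just mentioned is a form of the stability of
\cite{RS}, and we owe to that paper the idea that it is the only property of $f$
that matters for existence. An average of squared distances against a small bump
function appears in \cite{BH1}, where it serves to smooth $f$ by centers of mass
in the manner of Karcher \cite{Ka}. What we add is the choice of $G$ and the
computation of $\Delta U$.

This computation replaces the three main steps of \cite{BH1}: the smoothing of
$f$ with bounds on two derivatives, the boundary estimate, and the interior
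estimate with its study of measures and angles. The proof in \cite{RS} avoids
angles by means of the Ptolemy inequality, and controls the harmonic map with
Green function bounds, the Bochner inequality and a mean value inequality. We
need none of these. Our bound on $d(h,f)$ uses no estimate on the derivative or
the oscillation of $h$, and regularity theory enters only through two classical
statements: the solvability of the Dirichlet problem, and the compactness of
locally bounded families of harmonic maps.

For completeness we also prove uniqueness. That argument is not new: it is the
limiting argument of \cite{BH2}, which is short for homogeneous spaces.

\section{Hadamard manifolds}

This chapter lists the textbook geometry that we use. Throughout the paper, $X$
and $Y$ are rank one symmetric spaces and $k=\dim X\geq2$. They are Hadamard
manifolds, their curvature is bounded above by a negative constant, and their
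isometry groups are transitive on unit tangent vectors. We write $B(x,t)$ for a
closed ball, $S(x,t)$ for its boundary, $[x,z]$ for a geodesic segment, and
$d_w$ for the function $d(w,\cdot)$.

\subsection{Derivatives of the distance}

\begin{quotation}
We record the convexity properties of the distance and of its square.
\end{quotation}

In a Hadamard manifold, the function $d^2$ is smooth, the maps $\exp_y^{-1}$ are
$1$-Lipschitz, and $\nabla d_w^2(y)=-2\exp_y^{-1}(w)$. Together with the Hessian
comparison theorem (see \cite{Ka}), this gives the following, where $g_Y$ is the
metric of $Y$.

\begin{Fact}\label{fasquare}
For all $y$, $w$, $w'$ in $Y$,
$$
D^2d_w^2\geq 2\,g_Y
\qquad\text{and}\qquad
\|\nabla d_w^2(y)-\nabla d_{w'}^2(y)\|\leq 2\,d(w,w').
$$
\end{Fact}

The next fact will be used only for uniqueness.

\begin{Fact}\label{faconvex}
Let $y_0\neq y_1$ be points of $Y$. The Hessian of $d:Y\times Y\to\R$ at
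$(y_0,y_1)$ is nonnegative. If it vanishes on a vector $(v_0,v_1)$, then $v_0$
and $v_1$ are tangent to the geodesic line through $y_0$ and $y_1$.
\end{Fact}

Indeed, let $\gamma$ be the unit speed geodesic from $y_0$ to $y_1$ and let $J$
be the normal part of the Jacobi field along $\gamma$ with end values $v_0$,
$v_1$. By the second variation formula, the value of the Hessian is
$\int_\gamma\big(\|J'\|^2-\langle R(J,\dot\gamma)\dot\gamma,J\rangle\big)$,
which is positive unless $J=0$. See \cite{SY}.

\subsection{Thin triangles}

\begin{quotation}
A triangle in $Y$ remains thin when one of its sides is replaced by a
quasigeodesic.
\end{quotation}

\begin{Fact}\label{fathin}
For each $c\geq1$ there is $\delta>0$ with the following property. If $f:X\to Y$
is $c$-quasiisometric, $x,z\in X$ and $y\in Y$, then every point of $[f(x),y]$
is at distance at most $\delta$ from some point of $[f(z),y]\cup f([x,z])$.
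\end{Fact}

This combines two statements. Each side of a geodesic triangle in $Y$ lies in a
uniform neighborhood of the other two \cite[Proposition III.H.1.2]{BrH}. By the
Morse lemma \cite[Theorem III.H.1.7]{BrH}, the segment $[f(x),f(z)]$ lies in a
neighborhood of $f([x,z])$ whose size depends only on $Y$ and $c$.

\section{Harmonic maps}

In this chapter we recall the analytic tools, state the main estimate, and prove
Theorem~\ref{thmain} from it.

\subsection{Classical facts}

\begin{quotation}
We need the chain rule, the Dirichlet problem and a compactness statement.
\end{quotation}

If $h$ is a harmonic map defined on an open subset of $X$ and $\varphi$ is a
smooth function on its target, the chain rule reads
\begin{equation}\label{eqchain}
\Delta(\varphi\circ h)=\sum_{i=1}^kD^2\varphi(Dh\,e_i,Dh\,e_i),
\end{equation}
where $(e_i)$ is an orthonormal frame. We set $\|Dh\|^2=\sum_i\|Dh\,e_i\|^2$.

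\begin{Fact}[Hamilton \cite{Ha}; see also \cite{HKW}]\label{fadirichlet}
Let $B$ be a closed ball of $X$ and let $g:B\to Y$ be smooth. There is a
continuous map $B\to Y$ that is harmonic in the interior of $B$ and equal to $g$
on $\partial B$.
\end{Fact}

\begin{Fact}\label{facompact}
Let $h_n:\Omega_n\to Y$ be harmonic maps, defined on an increasing sequence of
open sets with union $X$. If the sequence $(h_n)$ is locally uniformly bounded,
then a subsequence converges locally uniformly to a harmonic map $X\to Y$.
\end{Fact}

This is the usual consequence of Cheng's interior gradient estimate \cite{Ch}
and of the interior $L^p$ and Schauder estimates \cite{GT}, which give local
$C^{2,\alpha}$ bounds.

\subsection{Existence}

\begin{quotation}
We derive the existence of $h$ from Proposition~\ref{promain}, whose proof is
postponed to Chapter~\ref{secmain}.
\end{quotation}

\begin{Prop}\label{promain}
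Let $f:X\to Y$ be quasiisometric. There exist positive constants $L$, $\eps$,
$C$ and a smooth function $Q:X\times Y\to[0,\infty)$ with the following
properties.

\noindent $a)$ $\big|\sqrt{Q(x,y)}-d(y,f(x))\big|\leq L$ for all $x\in X$ and
$y\in Y$.

\noindent $b)$ For each $x\in X$, the Hessian of $Q(x,\cdot)$ is at least
$2\,g_Y$.

\noindent $c)$ For every harmonic map $h$ from an open subset of $X$ to $Y$, the
function $U(x):=Q(x,h(x))$ satisfies
\begin{equation}\label{eqmain}
\Delta U\;\geq\;2\eps\,d(h,f)-C .
\end{equation}
\end{Prop}

\begin{proof}[Proof of existence in Theorem~\ref{thmain}]
By $a)$ and $b)$, the function $Q(x,\cdot)$ is proper and has a single critical
point $g(x)$, which is a nondegenerate minimum. By the implicit function
theorem, $g:X\to Y$ is smooth. Moreover $Q(x,g(x))\leq Q(x,f(x))\leq L^2$.

Fix $O\in X$. For $n\geq1$, let $h_n:B(O,n)\to Y$ be given by
Fact~\ref{fadirichlet}, with boundary values $g$. Let $x_n$ be a point of
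$B(O,n)$ where $U_n(x):=Q(x,h_n(x))$ is maximal. If $x_n$ is on the boundary,
then $U_n(x_n)\leq L^2$. Otherwise $\Delta U_n(x_n)\leq0$, and \eqref{eqmain}
gives $d(h_n(x_n),f(x_n))\leq C/(2\eps)$. In both cases, by $a)$, we have
$\sqrt{U_n}\leq C/(2\eps)+L$ on the whole ball. Using $a)$ once more,
$$
d(h_n(x),f(x))\;\leq\;\frac{C}{2\eps}+2L\qquad\text{for all }x\in B(O,n).
$$
Since $f$ is bounded on bounded sets, Fact~\ref{facompact} provides a harmonic
limit $h:X\to Y$, which satisfies the same bound.
\end{proof}

\subsection{Uniqueness}

\begin{quotation}
We reduce to two harmonic maps at constant distance, and show that their images
would lie in a line.
\end{quotation}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thmain}]
Let $h_0$, $h_1$ be harmonic maps at bounded distance from $f$. Both are
$c$-quasiisometric for some $c$, and $m:=\sup d(h_0,h_1)$ is finite. Suppose
that $m>0$.

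We may assume that this supremum is attained. Indeed, fix $O\in X$ and
$O'\in Y$, and choose points $x_n$ with $d(h_0(x_n),h_1(x_n))\to m$. Choose
isometries $\varphi_n$ of $X$ and $\psi_n$ of $Y$ with $\varphi_n(O)=x_n$ and
$\psi_n(h_0(x_n))=O'$. The maps $\psi_n\circ h_i\circ\varphi_n$ are harmonic and
$c$-quasiisometric, and send $O$ into $B(O',m)$. By Fact~\ref{facompact}, they
subconverge to two harmonic $c$-quasiisometric maps whose distance is at most
$m$ everywhere and equals $m$ at $O$. We call these limits $h_0$ and $h_1$
again.

The map $H=(h_0,h_1):X\to Y\times Y$ is harmonic. By \eqref{eqchain} and
Fact~\ref{faconvex}, the function $u=d\circ H$ is subharmonic on the open set
where it is positive. By the strong maximum principle, the closed set $\{u=m\}$
is open, so $u$ is constant. Hence all the terms in the expression
\eqref{eqchain} of $\Delta u$ vanish.

The complement of the diagonal in $Y\times Y$ is foliated by the surfaces
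$\{(\gamma(s),\gamma(t))\mid s<t\}$, where $\gamma$ runs over the oriented
geodesic lines. By Fact~\ref{faconvex}, the map $H$ is everywhere tangent to
this foliation, so its image lies in one leaf. Thus $h_0$ takes its values in a
geodesic line, which we identify with $\R$.

Let $z^*$ be the antipode of a point $z\in S(O,t)$. This sphere is connected
since $k\geq2$, so the odd continuous function $h_0(z)-h_0(z^*)$ vanishes
somewhere. As $d(z,z^*)=2t$, this contradicts \eqref{eqqi} for $h_0$ when $t$ is
large.
\end{proof}

\section{Main estimate}\label{secmain}

In this chapter we construct $Q$ and prove Proposition~\ref{promain}.

\subsection{Notation}

\begin{quotation}
We make $f$ measurable and introduce its spherical means.
\end{quotation}

Moving $f$ by a bounded distance affects only the constants $L$ and $C$ in
Proposition~\ref{promain}. We may therefore assume that $f$ is Borel: take a
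dense sequence $(x_i)$ in $X$ and replace $f(x)$ by $f(x_i)$, where $i$ is the
first index such that $d(x,x_i)<1$. We fix $c$ such that this Borel map
satisfies \eqref{eqqi}, and we let $\delta$ be given by Fact~\ref{fathin}.

Let $\sigma$ be the probability measure on $S(x,t)$ obtained, through $\exp_x$,
from the uniform measure on directions at $x$. Let $V(t)$ be the area of
$S(x,t)$. Since the isometries of $X$ are transitive on unit vectors, $V(t)$
does not depend on $x$, the volume element in polar coordinates is
$\rmd z=V(t)\rmd t\rmd\sigma$, and the Laplacian of a radial function
$\kappa(t)$ is $(V\kappa')'/V$. For $x\in X$, $y\in Y$ and $t>0$, set
$$
M_t(x,y):=\int_{S(x,t)}d(y,f(z))\rmd\sigma(z).
$$

\subsection{Lower bound for the spherical means}

\begin{quotation}
In most directions from $x$, the map $f$ moves away from any given point $y$ at
a linear rate.
\end{quotation}

\begin{Lem}\label{lemmean}
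There is $A>0$ such that, for all $x\in X$, $y\in Y$ and $t>0$,
$$
M_t(x,y)\;\geq\;d(y,f(x))+\frac{t}{2c}-A .
$$
\end{Lem}

\begin{proof}
Set $\ell=c(2\delta+c)$ and $\eta=1/(4c^2)$. Since $k\geq2$, we can choose
$\lambda>\ell$ so large that a spherical cap of angular radius
$\arcsin(\ell/\lambda)$ in $\mathbb S^{k-1}$ has normalized measure at most
$\eta$. Set $s=c\lambda+c+\delta$ and $A=c+2s+2\delta$.

Write $\rho=d(y,f(x))$. We claim that, for $z\in S(x,t)$ outside a set of
$\sigma$-measure at most $\eta$,
\begin{equation}\label{eqgood}
d(y,f(z))\;\geq\;\rho+t/c-A .
\end{equation}
If $\rho\leq s$, this holds for every $z$, because
$d(y,f(z))\geq t/c-c-\rho$.

If $\rho>s$, let $w$ be the point of $[f(x),y]$ at distance $s$ from $f(x)$, and
let $F=f^{-1}(B(w,\delta))$. By \eqref{eqqi}, the set $F$ has diameter at most
$\ell$, and its points are at distance at least $(s-\delta-c)/c=\lambda$ from
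$x$. Since $\exp_x^{-1}$ is $1$-Lipschitz, the set $\exp_x^{-1}(F)\subset T_xX$
also has diameter at most $\ell$, and its points have norm at least $\lambda$.
Hence the points $z\in S(x,t)$ such that $[x,z]$ meets $F$ lie in a cap of
measure at most $\eta$. For any other $z$, Fact~\ref{fathin} shows that $w$ is
at distance at most $\delta$ from $[f(z),y]$, so that
$$
d(y,f(z))\;\geq\;d(y,w)+d(w,f(z))-2\delta
\;\geq\;(\rho-s)+(t/c-c-s)-2\delta .
$$
This proves the claim.

On the exceptional set we still have $d(y,f(z))\geq\rho-ct-A$, by \eqref{eqqi}.
Therefore
$$
M_t(x,y)\;\geq\;\rho+(1-\eta)\,\frac tc-\eta\,ct-A
\;\geq\;\rho+\frac{t}{2c}-A .\qedhere
$$
\end{proof}

\subsection{The kernel}

\begin{quotation}
We choose a kernel whose Laplacian is an average over large spheres minus an
average over small ones.
\end{quotation}

\begin{Lem}\label{lemkernel}
There exist $r>0$, $\eps>0$ and a smooth function $G\geq0$ on $X\times X$, which
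depends only on $d(x,z)$ and vanishes for $d(x,z)\geq r$, such that for all
$x\in X$ and $y\in Y$,
\begin{equation}\label{eqkernel}
\int_XG(x,z)\rmd z=1
\qquad\text{and}\qquad
\int_X\Delta_xG(x,z)\;d(y,f(z))\rmd z\;\geq\;\eps .
\end{equation}
\end{Lem}

\begin{proof}
Set $T=2c(A+2c+1)$ and $r=T+1$. Choose a smooth function $\chi$ on $\R$ that
vanishes outside $[\frac12,r]$, increases from $0$ to $1$ on $[\frac12,1]$,
equals $1$ on $[1,T]$, and decreases to $0$ on $[T,r]$. Define
$$
G(x,z):=\eps\int_{d(x,z)}^{\infty}\frac{\chi(t)}{V(t)}\rmd t ,
$$
where $\eps>0$ is fixed by the first condition in \eqref{eqkernel}. This
function is smooth, because it is constant near the diagonal. At a point where
$d(x,z)=t>0$, we have $\Delta_xG=-\eps\,\chi'(t)/V(t)$. In polar coordinates
centered at $x$, the second integral in \eqref{eqkernel} is thus
$$
\eps\int_T^r|\chi'(t)|\,M_t(x,y)\rmd t
\;-\;\eps\int_{1/2}^1|\chi'(t)|\,M_t(x,y)\rmd t .
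$$
On each of these two intervals, $|\chi'|$ has integral $1$. On the first,
$M_t(x,y)\geq d(y,f(x))+2c+1$ by Lemma~\ref{lemmean}. On the second,
$M_t(x,y)\leq d(y,f(x))+2c$ by \eqref{eqqi}. So the difference is at least
$\eps$.
\end{proof}

\subsection{The Laplacian of the averaged squared distance}

\begin{quotation}
We define $Q$ and estimate the three terms given by the Leibniz rule.
\end{quotation}

\begin{proof}[Proof of Proposition~\ref{promain}]
Define
$$
Q(x,y):=\int_XG(x,z)\,d(y,f(z))^2\rmd z
\qquad\text{and}\qquad L:=cr+c .
$$
Since $G$ and $d^2$ are smooth and $f$ is Borel and locally bounded, $Q$ is
smooth and can be differentiated under the integral sign. All the integrals
below are carried by $B(x,r)$, where
\begin{equation}\label{eqL}
d(f(x),f(z))\leq L .
\end{equation}
As $G(x,\cdot)$ is a probability density, $a)$ follows from \eqref{eqL} and $b)$
from Fact~\ref{fasquare}.

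We now prove $c)$. Differentiating the identity $\int G(x,z)\rmd z=1$ gives
\begin{equation}\label{eqzero}
\int_X\nabla_xG(x,z)\rmd z=0
\qquad\text{and}\qquad
\int_X\Delta_xG(x,z)\rmd z=0 .
\end{equation}
By homogeneity, the numbers $C_1:=\int\|\nabla_xG\|\rmd z$ and
$C_2:=\int|\Delta_xG|\rmd z$ do not depend on $x$. For $z\in X$, let $u_z$ be
the smooth function $d^2_{f(z)}\circ h$, so that
$U(x)=\int G(x,z)\,u_z(x)\rmd z$. Fix a point $x$, and write $y=h(x)$ and
$\rho=d(y,f(x))$. At this point,
$$
\Delta U=
\underbrace{\int_X G\,\Delta u_z\rmd z}_{I_0}
+\underbrace{2\int_X\langle\nabla_xG,\nabla u_z\rangle\rmd z}_{I_1}
+\underbrace{\int_X(\Delta_xG)\,u_z\rmd z}_{I_2}.
$$

\noindent{\it First term.} By \eqref{eqchain} and Fact~\ref{fasquare}, we have
$\Delta u_z\geq2\|Dh\|^2$ for every $z$. Hence
$$
I_0\geq2\,\|Dh\|^2 .
$$

\noindent{\it Second term.} We have $\nabla u_z(x)=Dh^*\,\nabla d^2_{f(z)}(y)$,
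where $Dh^*$ is the adjoint of $Dh(x)$. By \eqref{eqzero}, we may subtract from
it a vector that does not depend on $z$:
$$
I_1=2\int_X\Big\langle\nabla_xG,\;
Dh^*\big(\nabla d^2_{f(z)}(y)-\nabla d^2_{f(x)}(y)\big)\Big\rangle\rmd z .
$$
By Fact~\ref{fasquare} and \eqref{eqL}, the difference of the two gradients has
norm at most $2L$. Hence
$$
I_1\geq-4\,C_1L\,\|Dh\| .
$$

\noindent{\it Third term.} Write
$$
u_z(x)=2\rho\,d(y,f(z))-\rho^2+\big(d(y,f(z))-\rho\big)^2 ,
$$
and integrate against $\Delta_xG$. The first summand contributes at least
$2\eps\rho$ by \eqref{eqkernel}. The second contributes $0$ by \eqref{eqzero}.
The third lies between $0$ and $L^2$ by \eqref{eqL}. Hence
$$
I_2\geq2\eps\rho-C_2L^2 .
$$

Finally, $2\|Dh\|^2-4C_1L\|Dh\|\geq-2C_1^2L^2$. Adding the three estimates gives
\eqref{eqmain} with $C=(2C_1^2+C_2)L^2$.
\end{proof}

\end{document}
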